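\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}

\title{Coloring curves in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the extremal exponent of the chromatic number for intersection graphs of curves of bounded complexity in $\R^3$ with bounded clique number. It is $1/2$, whichever clique of size at least three is excluded.

(i) For every $\varepsilon>0$, we construct $n$ polygonal arcs in $\R^3$, with $O(\varepsilon^{-2})$ edges each, whose intersection graph is triangle-free and has chromatic number $\Omega(n^{1/2-\varepsilon})$. The exponent $1/2$ cannot be exceeded by any triangle-free graphs, geometric or not.

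(ii) For every fixed $r$, a $K_r$-free intersection graph of $n$ semialgebraic curves of bounded complexity in $\R^3$ has chromatic number at most $\sqrt n\,(\log n)^{O(1)}$. This is a three-dimensional counterpart of a theorem of Fox and Pach on string graphs.

We also show that no bound of this kind holds for surfaces.
\end{abstract}

\section{Introduction}

This paper studies how many colors are needed for a family of simple curves in space, if intersecting curves must get different colors and no large subfamily is pairwise intersecting.

\subsection{Triangle-free intersection graphs}

The \emph{intersection graph} of a family of sets has a vertex for each set and an edge for each pair of sets that meet. We write $\chi(G)$ and $\alpha(G)$ for the chromatic and independence numbers of a graph $G$. By results of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Kim \cite{Kim}, the largest chromatic number of a triangle-free graph on $n$ vertices has order $\sqrt{n/\log n}$. How close to this can one get with simple geometric objects?

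In the plane, one stays very far from it. Triangle-free intersection graphs of segments can have unbounded chromatic number \cite{Pawlik}. However, Fox and Pach \cite{FP} proved that every $K_r$-free \emph{string graph} (an intersection graph of path-connected sets in the plane) on $n$ vertices has chromatic number at most $(\log n)^{O(\log r)}$.

In $\R^3$, every graph is an intersection graph of curves, so the complexity of the curves has to be restricted. Pach, Tardos, and T\'oth \cite{PTT} asked whether the chromatic number of an intersection graph of lines is bounded in terms of its clique number. Norin showed that it is not, and Davies \cite{Davies} found examples of large girth, which were recently improved quantitatively in \cite{Tomon26}. The first polynomial bound is due to Tomon \cite{Tomon}, who constructed triangle-free intersection graphs of $n$ lines with chromatic number $\Omega(n^{1/15})$.

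We show that if each object may consist of a bounded number of lines, then the exponent can be brought arbitrarily close to $1/2$. A \emph{$t$-star} is a union of $t$ lines through a common point.

\begin{theorem}\label{thm:lower}
Let $k$ be a positive integer and $t=2k^2$. There exists $C=C(k)$ such that for every $n$, there are $n$ $t$-stars in $\R^3$ whose intersection graph $G$ is triangle-free and satisfies
$$\alpha(G)\leq Cn^{1/2+1/k}.$$
In particular, $\chi(G)\geq n^{1/2-1/k}/C$.
\end{theorem}

The same graphs have two other natural representations. The second one is the direct analogue of lines in $\R^3$ in higher dimensions.

\begin{corollary}\label{cor:shapes}
Theorem \ref{thm:lower} remains true if the stars are replaced by
\begin{enumerate}
\item[(i)] simple polygonal arcs in $\R^3$ with at most $6k^2$ edges, or
\item[(ii)] $d$-dimensional affine subspaces of $\R^{2d+1}$, for any $d\geq 4k^2-1$.
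\end{enumerate}
\end{corollary}

These graphs are semialgebraic of complexity depending only on $k$. For comparison, a construction of Suk and Tomon \cite{ST} gives triangle-free semialgebraic graphs with chromatic number $\Omega(n^{1/4})$; see also \cite{JT}. We stress that Theorem \ref{thm:lower} gives no new lower bound for single lines.

The proof builds on several known ideas. From \cite{Tomon} we take the use of lines in few directions, for which the edges split into coplanar complete bipartite graphs. We also take the resulting bound on the number of maximal independent sets, which is credited there to Pach and Tardos. Triangles are excluded by a Behrend set \cite{Behrend}, as in the construction of Ruzsa and Szemer\'edi \cite{RS}. Placing random bipartite graphs on the lines of a triangle-free incidence structure is the method of Conlon \cite{Conlon}, and overlaying several random graphs to shrink the independent sets is that of Alon and R\"odl \cite{AR}. The main point is that all the overlaid graphs can be realized by lines while sharing one Behrend set, so that their union is still triangle-free.

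\subsection{Excluding larger cliques}

For general graphs, excluding a larger clique allows a much larger chromatic number. By a theorem of Brada\v{c} \cite{Bradac}, a $K_r$-free graph on $n$ vertices can have chromatic number $n^{1-1/(r-1)-o(1)}$. We prove that for curves in space the exponent does not depend on $r$.

A subset of $\R^3$ has \emph{complexity at most $t$} if it is a Boolean combination of at most $t$ sets of the form $\{f\geq 0\}$, where $f$ is a real polynomial of degree at most $t$. A \emph{$t$-curve} is such a set of dimension at most one. It need not be connected. Thus segments, circles, stars with boundedly many lines, and polygonal arcs with boundedly many edges are $t$-curves for a suitable $t$. All logarithms are in base $2$.

\begin{theorem}\label{thm:upper}
For all positive integers $r$ and $t$ there exists $C=C(r,t)$ such that every $K_r$-free intersection graph $G$ of $n\geq 2$ $t$-curves in $\R^3$ satisfies
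$$\chi(G)\leq C\sqrt n\,(\log n)^{C}.$$
\end{theorem}

The closest earlier work is by Cardinal, Payne, and Solomon \cite{CPS}. They used the theorem of Guth and Katz \cite{GK} to show that every intersection graph of $n$ lines in $\R^3$ has a clique or an independent set of size $\Omega(n^{1/3})$, and that the exponent is roughly $1/2$ for lines in projective space. Our proof combines the extension of the Guth--Katz theorem to curves \cite{GZ} with a version of the Fox--Pach theorem for disconnected sets.

Let $f_{r,t}(n)$ be the largest chromatic number of a $K_r$-free intersection graph of $n$ $t$-curves in $\R^3$. Theorems \ref{thm:lower} and \ref{thm:upper} together give the following.

\begin{corollary}\label{cor:exponent}
For every $r\geq 3$,
$$\lim_{t\to\infty}\liminf_{n\to\infty}\frac{\log f_{r,t}(n)}{\log n}=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{\log f_{r,t}(n)}{\log n}=\frac12.$$
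\end{corollary}

\subsection{Surfaces}

The restriction to one-dimensional objects in Theorem \ref{thm:upper} is necessary. For two-dimensional objects, no exponent below $1$ works for all $r$ and $t$.

\begin{theorem}\label{thm:surfaces}
For every $\varepsilon>0$ there exist $r$, $t$ and $C$ such that for every $n$, there are $n$ sets in $\R^3$, each a union of $t$ parallelograms, whose intersection graph is $K_r$-free and has independence number at most $Cn^{\varepsilon}$.
\end{theorem}

\medskip
\noindent\textbf{Organization.} Theorem \ref{thm:lower} and Corollary \ref{cor:shapes} are proved in Section \ref{sec:lower}, Theorem \ref{thm:upper} in Section \ref{sec:upper}, and Theorem \ref{thm:surfaces} in Section \ref{sec:surfaces}. The last section lists open problems.

\section{Stars --- Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We write $[m]=\{1,\dots,m\}$. The following estimate is the only probabilistic tool we need.

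\begin{lemma}\label{lem:tail}
Consider at most $2^R$ random subsets of an $N$-element set. Suppose that in each of them, the elements appear independently, each with probability at most $p$. If $K$ is an integer with $K>R$ and $K\geq 6pN$, then with positive probability all of these subsets have fewer than $K$ elements.
\end{lemma}

\begin{proof}
The probability of failure is at most $2^R\binom NK p^K\leq 2^R(epN/K)^K\leq 2^{R-K}<1$.
\end{proof}

Fix $k$, let $t=2k^2$, and let $q\geq 2$ be an integer, to be chosen in terms of $n$ at the end. Set
$$s=2tq,\qquad H=q^k,\qquad Q=2sH,\qquad M=Q^{2k}=(4t)^{2k}q^{t+2k}.$$
We first choose the centers of the stars. They form a large planar set with no triangle whose three sides have small integer slopes.

\begin{lemma}\label{lem:behrend}
There is a set $V\subset\{0,\dots,M-1\}\times\{0,\dots,sM-1\}$ with
$$q^{2t+1}\leq |V|\leq q^t sM$$
and the following property. If $x,y,z\in V$ are distinct and the lines $xy$, $yz$, $xz$ all have slopes in $[s]$, then these three slopes are equal.
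\end{lemma}

\begin{proof}
There are $H^{2k}=q^t$ vectors in $\{0,\dots,H-1\}^{2k}$, and their squared lengths take at most $2kH^2$ values. Hence some set $\Sigma$ of at least $q^{t-2k}/(2k)$ of them lies on a sphere. Let $B\subset\{0,\dots,M-1\}$ be the set of integers whose vector of digits in base $Q$ belongs to $\Sigma$, and put $V=B\times\{0,\dots,sM-1\}$. The bounds on $|V|$ follow from $q^{t-2k}/(2k)\leq |B|\leq q^t$ and $sM\geq 2tq^{t+2k+1}$.

Let $x,y,z$ be as in the statement, and let $\tau_1,\tau_2,\tau_3$ be the slopes of $xy,yz,xz$, respectively. None of these lines is vertical, so the first coordinates $u,v,w\in B$ of $x,y,z$ are distinct. Comparing second coordinates gives $\tau_1(v-u)+\tau_2(w-v)=\tau_3(w-u)$, that is,
$$(\tau_1-\tau_3)(v-u)+(\tau_2-\tau_3)(w-v)=0.$$
Let $\mathbf u,\mathbf v,\mathbf w\in\Sigma$ be the digit vectors of $u,v,w$, and set
$$\mathbf e=(\tau_1-\tau_3)(\mathbf v-\mathbf u)+(\tau_2-\tau_3)(\mathbf w-\mathbf v).$$
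The coordinates of $\mathbf e$ are integers with $|e_j|<2sH=Q$ and $\sum_j e_jQ^j=0$. The first nonzero coordinate would be divisible by $Q$, so $\mathbf e=0$. Three distinct points of a sphere are not collinear, and therefore $\tau_1-\tau_3=\tau_2-\tau_3=0$.
\end{proof}

Fix such a set $V$. For $i\in[t]$, let $A_i=\{(i-1)q+1,\dots,iq\}$. A sum of two elements of $A_i$ lies in $\{2(i-1)q+2,\dots,2iq\}$. Thus such a sum belongs to $[s]$, and it determines $i$.

A \emph{labeling} assigns to each $x\in V$ and $i\in[t]$ a label $a_i(x)\in A_i$. Given a labeling, define the line
$$\ell_i(x)=\left\{\left(x+h\,\pi^i(a,a^2),\ h\right):h\in\R\right\}\subset\R^2\times\R,\qquad\text{where } a=a_i(x).$$
The factors $\pi^i$ serve only to keep lines with different indices apart. The lines $\ell_1(x),\dots,\ell_t(x)$ all pass through $(x,0)$, so their union is a $t$-star. Let $G$ be the intersection graph of these stars, with vertex set $V$.

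\begin{lemma}\label{lem:edges}
Let $x,y\in V$ be distinct. Then $\ell_i(x)$ meets $\ell_j(y)$ if and only if $i=j$, $a_i(x)\neq a_i(y)$, and the line $xy$ has slope $a_i(x)+a_i(y)$.
\end{lemma}

\begin{proof}
Write $a=a_i(x)$ and $b=a_j(y)$. The two lines meet if and only if
\begin{equation}\label{eq:meet}
x-y=h\left(\pi^j(b,b^2)-\pi^i(a,a^2)\right)
\end{equation}
for some $h$, which is necessarily nonzero. If $i=j$, the right-hand side is $h\pi^i(b-a)(1,a+b)$, and the claim follows.

Suppose that $i\neq j$ and that \eqref{eq:meet} holds. Then
$$\pi^j\det\left(x-y,(b,b^2)\right)=\pi^i\det\left(x-y,(a,a^2)\right).$$
Both determinants are integers and $\pi^{j-i}$ is irrational, so both determinants vanish. Hence $(a,a^2)$ and $(b,b^2)$ are parallel, which gives $a=b$. This is impossible, as $A_i\cap A_j=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:trianglefree}
For every labeling, $G$ is triangle-free.
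\end{lemma}

\begin{proof}
Suppose that $x,y,z$ form a triangle. By Lemma \ref{lem:edges}, the lines $xy,yz,xz$ have slopes in $[s]$, so by Lemma \ref{lem:behrend} they have the same slope $\tau$. Since $\tau$ determines the index, all three edges come from the same $i$. Then
$$a_i(x)+a_i(y)=\tau=a_i(y)+a_i(z),$$
so $a_i(x)=a_i(z)$. By Lemma \ref{lem:edges}, $\ell_i(x)$ does not meet $\ell_i(z)$, a contradiction.
\end{proof}

Since triangles are excluded for every labeling, we are free to choose the labeling at random.

\begin{lemma}\label{lem:alpha}
There is a labeling for which $\alpha(G)<6tq^2sM$.
\end{lemma}

\begin{proof}
A \emph{contest} is a pair $(\{a,b\},L)$, where $a$ and $b$ are distinct elements of the same set $A_i$, and $L$ is a line in the plane of slope $a+b$ that meets $V$. For $\tau\in[s]$, the expression $x_2-\tau x_1$ takes fewer than $2sM$ values on $V$. So the number of contests is at most
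$$t\binom q2\cdot 2sM\leq tq^2sM=:R.$$
An \emph{outcome} names one of $a,b$ as the winner of each contest $(\{a,b\},L)$. There are at most $2^R$ outcomes, and the set of outcomes does not depend on the labeling.

Given an outcome, call $a\in A_i$ a \emph{champion at $x\in V$} if it wins every contest $(\{a,b\},L)$ with $x\in L$. Any two elements of $A_i$ face each other in exactly one contest whose line contains $x$. Hence $A_i$ contains at most one champion at $x$. Say that the outcome \emph{favors} $x$ if all of $a_1(x),\dots,a_t(x)$ are champions at $x$.

We claim that for every independent set $I$ of $G$, some outcome favors all points of $I$. Consider a contest $(\{a,b\},L)$ with $a,b\in A_i$. By Lemma \ref{lem:edges}, at most one of $a$ and $b$ occurs as $a_i(x)$ for a point $x\in I\cap L$. If one of them occurs, make it the winner, and otherwise choose the winner arbitrarily. This outcome favors every $x\in I$.

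Now choose all the labels independently and uniformly at random. A fixed outcome favors each $x\in V$ with probability at most $q^{-t}$, and these events are independent. As $q^{-t}|V|\leq sM\leq R$, we can apply Lemma \ref{lem:tail} with $K=6R$. We obtain a labeling for which every outcome favors fewer than $6R$ points. By the claim, $\alpha(G)<6R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q\geq 2$ be the least integer with $q^{2t+1}\geq n$, so that $q\leq 2n^{1/(2t+1)}$. Take the labeling given by Lemma \ref{lem:alpha}, and keep any $n$ of the $|V|\geq n$ stars. Their intersection graph is triangle-free, and its independence number is less than
$$6tq^2sM=O_k\left(q^{t+2k+3}\right)=O_k\left(n^{\frac{t+2k+3}{2t+1}}\right).$$
Finally,
$$\frac{t+2k+3}{2t+1}=\frac12+\frac{4k+5}{8k^2+2}\leq\frac12+\frac1k. \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
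By Lemma \ref{lem:edges}, $G$ is the union of the graphs $G_1,\dots,G_t$, where $G_i$ is the intersection graph of the distinct lines $\ell_i(x)$, $x\in V$.

(i) For each $i$, shorten the lines $\ell_i(x)$ to segments that contain all their mutual crossings in their interiors. Translate the $t$ resulting systems into disjoint balls. For each $x$ and each $i<t$, join an endpoint of the $i$-th segment of $x$ to an endpoint of its $(i+1)$-th segment by a path with two edges, using each endpoint at most once. Add these paths one at a time. If the middle vertex of the new path avoids a suitable finite union of planes, then the path is simple and meets the earlier segments and paths only at its two ends. We get simple arcs with $3t-2\leq 6k^2$ edges each, whose intersection graph is $G$.

(ii) Let $W_i(x)\subset\R^4$ be the two-dimensional linear span of $\ell_i(x)\times\{1\}$, and let
$$W(x)=W_1(x)\oplus\dots\oplus W_t(x)\subset\R^{4t}.$$
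Let $\Pi$ be the affine hyperplane of $\R^{4t}$ on which the last coordinates of the $t$ blocks sum to $1$. Then $W(x)\cap\Pi$ is a $(2t-1)$-dimensional affine subspace of $\Pi\cong\R^{4t-1}$. The set $W(x)\cap W(y)\cap\Pi$ is nonempty exactly when some $W_i(x)\cap W_i(y)$ contains a vector with nonzero last coordinate, that is, when some $\ell_i(x)$ meets $\ell_i(y)$. This settles the case $d=2t-1=4k^2-1$. For larger $d$, take the product of each subspace with $\R^{d-2t+1}$. The products lie in $\R^{d+2t}\subset\R^{2d+1}$.
\end{proof}

\section{Curves --- Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\textbf{Proof strategy.} We split the edges into two kinds. Edges of the first kind arise inside low-degree surfaces, with each curve assigned to boundedly many surfaces. These edges form an intersection graph of disconnected planar sets, which we show has an independent set of size $n/(\log n)^{O(1)}$. There are only $O(n^{3/2})$ edges of the second kind, so Tur\'an's theorem takes care of them.

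\medskip

We use two known results. The first is the separator theorem for string graphs.

\begin{theorem}[Lee \cite{Lee}]\label{thm:lee}
There is an absolute constant $c_0\geq 1$ such that the vertex set of every string graph with $v$ vertices and $m$ edges has a partition $S\cup V_1\cup V_2$, where $|S|\leq c_0\sqrt m$, $|V_1|,|V_2|\leq 2v/3$, and no edge joins $V_1$ to $V_2$.
\end{theorem}

\begin{theorem}[Guth and Zahl {\cite[Theorem 1.2]{GZ}}]\label{thm:gz}
For every $D$ there exist $C_1,C_2$ with the following property. Let $\mathcal C$ be a set of $N$ irreducible algebraic curves of degree at most $D$ in $\mathbb C^3$, and let $A>C_1\sqrt N$. Then either at most $C_2AN$ points lie on two or more curves of $\mathcal C$, or some irreducible surface of degree at most $100D^2$ contains at least $A$ curves of $\mathcal C$.
\end{theorem}

We start with the planar part. Throughout, fix $n\geq 16$, and set
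$$L=\log n,\qquad \delta=\frac{1}{192c_0^2L^2}.$$
Like the argument of Fox and Pach \cite{FP}, the next proof distinguishes between a dense case and a small separator. The difference is that a separator may now have the two pieces of an object on opposite sides. If this happens often, then those objects already form the set we are looking for.

\begin{lemma}\label{lem:twopieces}
Let $r\geq 2$ and $|X|\leq n$. For each $x\in X$, let $R_x$ and $B_x$ be path-connected subsets of the plane, and suppose that the intersection graph $\Gamma$ of the sets $R_x\cup B_x$ is $K_r$-free. Then there exists $I\subset X$ with $|I|\geq(\delta/2)^{r-2}|X|$ such that $R_x\cap B_y=\emptyset$ for all distinct $x,y\in I$.
\end{lemma}

\begin{proof}
Call a set $I$ \emph{good} if it has the required disjointness property. We use induction on $r$. If $r=2$, then $X$ is good. Let $r\geq 3$ and $\beta=(\delta/2)^{r-3}$. Call $Y\subset X$ \emph{final} if it has a good subset of size at least $\delta\beta|Y|$.

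Suppose that $Y$ is not final, and write $m=|Y|$. Singletons are good, so $\delta m>1$. Moreover, $\Gamma[Y]$ has maximum degree less than $\delta m$. Indeed, every neighborhood is $K_{r-1}$-free, so by induction a neighborhood of size at least $\delta m$ contains a good set of size at least $\delta\beta m$.

It follows that the string graph on the $2m$ sets $R_x,B_x$, $x\in Y$, has at most
$$4\cdot\frac{\delta m^2}{2}+m\leq 3\delta m^2$$
edges. Let $S\cup V_1\cup V_2$ be its partition given by Theorem \ref{thm:lee}. Then $|S|\leq c_0\sqrt{3\delta}\,m=m/(8L)$. For $i,j\in[2]$, let
$$Y_{ij}=\{x\in Y: R_x\in V_i,\ B_x\in V_j\}.$$
The sets $Y_{12}$ and $Y_{21}$ are good, so each has fewer than $\delta m\leq m/(16L)$ elements. Therefore
$$|Y_{11}|+|Y_{22}|\geq\left(1-\frac1{4L}\right)m.$$
Also, $|Y_{11}|,|Y_{22}|\leq 2m/3$, and $\Gamma$ has no edge between $Y_{11}$ and $Y_{22}$.

Start with the single part $X$. In each round, replace every part $Y$ that is not final by $Y_{11}$ and $Y_{22}$. A part that is not final has more than one element, so the process stops after at most $\lceil\log_{3/2}n\rceil\leq 2L$ rounds. Each round discards at most $|X|/(4L)$ elements. Hence the final parts cover at least half of $X$. There is no edge of $\Gamma$ between different parts, so the union of their largest good subsets is good. It has size at least $\delta\beta|X|/2=(\delta/2)^{r-2}|X|$.
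\end{proof}

\begin{lemma}\label{lem:planar}
Let $r\geq 2$, and let $\Gamma$ be a $K_r$-free intersection graph of $m\leq n$ sets in the plane, each a union of at most $u$ path-connected sets. Then $\alpha(\Gamma)\geq(\delta/2)^{(r-2)u^2}m$.
\end{lemma}

\begin{proof}
By adding new points that belong to no other set, we may assume that each set $F$ is a union of exactly $u$ path-connected sets $F_1,\dots,F_u$. (If the sets cover the plane, first replace each path-connected piece by a compact path-connected subset that preserves its intersections with the other pieces.) For each of the $u^2$ pairs $(i,j)$ in turn, apply Lemma \ref{lem:twopieces} to the current subfamily with $R_F=F_i$ and $B_F=F_j$, and keep only the good set obtained. At the end, the remaining sets are pairwise disjoint.
\end{proof}

We now return to $\R^3$. We need the following standard facts on semialgebraic sets; see \cite{BPR}. All bounds in them depend only on the complexity.
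\begin{enumerate}
\item[(a)] A semialgebraic set of dimension at most one is contained in a union of boundedly many irreducible algebraic curves in $\mathbb C^3$ of bounded degree. (Project it to the three coordinate planes and use B\'ezout's theorem. Isolated points can be put on lines.)
\item[(b)] A semialgebraic set of dimension at most two can be partitioned into boundedly many \emph{cells} of bounded complexity, each homeomorphic to a point, an open interval, or an open square.
\item[(c)] A semialgebraic set has boundedly many connected components, and each of them is path-connected.
\end{enumerate}

\begin{lemma}\label{lem:split}
For all $r,t$ there exist $u$ and $C_3$ such that every $K_r$-free intersection graph $G$ of $m$ $t$-curves in $\R^3$ is the union of two spanning subgraphs $G'$ and $G''$, where
\begin{enumerate}
\item[(i)] $G'$ is an intersection graph of sets in the plane, each a union of at most $u$ path-connected sets, and
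\item[(ii)] $G''$ has at most $C_3m^{3/2}$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of $t$-curves. By (a), there is $D=D(t)$ such that each $F\in\mathcal F$ is covered by a set $\mathcal C_F$ of at most $D$ irreducible complex curves of degree at most $D$. Let $\mathcal C=\bigcup_F\mathcal C_F$ and $N=Dm$, so that $|\mathcal C|\leq N$. Set $A=(C_1+1)\sqrt N$, where $C_1$ is given by Theorem \ref{thm:gz}.

We partition $\mathcal C$ into classes. As long as some irreducible surface $Z$ of degree at most $100D^2$ contains at least $A$ curves not yet in a class, we form a new class from \emph{all} such curves in $Z$, and call $Z$ the surface of this class. This produces at most $N/A$ \emph{large} classes. Each leftover curve then forms a class by itself, and as its surface we take any surface of degree at most $D$ containing it.

Call a point \emph{special} if it lies on two curves from different classes. By Theorem \ref{thm:gz}, at most $C_2AN$ points lie on two leftover curves. Every other special point lies on the surface $Z$ of a large class and on a curve $\gamma$ that was still not in any class just after this class was formed. Then $\gamma\not\subset Z$, so $|\gamma\cap Z|\leq 100D^3$ by B\'ezout's theorem. Thus the number of special points is at most
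$$C_2AN+100D^3\cdot N\cdot\frac NA=O_t(m^{3/2}).$$
Let $G''$ join two members of $\mathcal F$ if they share a special point. As $G$ is $K_r$-free, each point lies in fewer than $r$ members of $\mathcal F$. This proves (ii).

For each class, use (b) to partition the set of real points of its surface into $O_t(1)$ cells. Embed all cells of all classes homeomorphically in one bounded region of the plane, with pairwise disjoint images. Here cells of different classes are treated as different, even if they overlap in $\R^3$. For $F\in\mathcal F$, let $F^*$ be the union of the images of the sets $F\cap\sigma$, where $\sigma$ ranges over the cells of the at most $D$ classes that contain a curve of $\mathcal C_F$. By (c), $F^*$ is a union of at most $u=u(t)$ path-connected sets. Let $G'$ be the intersection graph of the sets $F^*$. If two of these sets meet, then so do the corresponding members of $\mathcal F$, so $G'$ is a subgraph of $G$.

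Finally, suppose that distinct members $E,F\in\mathcal F$ share a point $p$. Choose $\gamma\in\mathcal C_E$ and $\gamma'\in\mathcal C_F$ containing $p$. If $\gamma$ and $\gamma'$ are in different classes, then $p$ is special, and $EF$ is an edge of $G''$. Otherwise $p$ lies in a cell of their common class, and $EF$ is an edge of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $r\geq 2$ and $n\geq 16$. Let $\rho=(\delta/2)^{(r-2)u^2}$, where $u$ is given by Lemma \ref{lem:split}. Note that $1/\rho=O_{r,t}((\log n)^{2ru^2})$.

Consider any subfamily of $m\leq n$ curves, and split its intersection graph into $G'$ and $G''$ by Lemma \ref{lem:split}. As $G'$ is $K_r$-free, Lemma \ref{lem:planar} gives a set $J$ of at least $\rho m$ vertices that is independent in $G'$. By Tur\'an's theorem, $G''[J]$ has an independent set of size at least
$$\frac{|J|^2}{2C_3m^{3/2}+|J|}\geq\frac{\rho^2\sqrt m}{2C_3+1}.$$
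This set is independent in $G$.

Color $G$ by repeatedly removing such an independent set. It takes $O_{r,t}(\rho^{-2}\sqrt m)$ colors to reduce the number of uncolored vertices from $m$ to at most $m/2$. Summing the resulting geometric series, we get
$$\chi(G)=O_{r,t}\left(\rho^{-2}\sqrt n\right)=O_{r,t}\left(\sqrt n\,(\log n)^{4ru^2}\right). \qedhere$$
\end{proof}

\section{Surfaces --- Proof of Theorem \ref{thm:surfaces}}\label{sec:surfaces}

A parallelogram can be replaced by many disjoint copies with the same neighbors. This allows us to blow up the graphs of Section \ref{sec:lower}.

\begin{lemma}\label{lem:blowup}
Let $\Gamma$ be the intersection graph of finitely many distinct lines in $\R^3$, and let $f:[n]\to V(\Gamma)$ be any map. Then the graph on $[n]$ in which $xy$ is an edge exactly when $f(x)f(y)\in E(\Gamma)$ is an intersection graph of parallelograms in $\R^3$.
\end{lemma}

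\begin{proof}
Shorten the lines to segments that contain all crossings in their interiors. Choose a vector $e$ that is parallel neither to a segment nor to the plane of two crossing segments. Replace each segment $\sigma$ by the parallelogram $P_\sigma=\sigma+\{\lambda e:|\lambda|\leq\eta\}$.

If $\eta>0$ is small, then disjoint segments give disjoint parallelograms. Crossing segments give parallelograms that meet transversally at a point in the relative interior of both. Both properties survive small translations. Represent the elements of $f^{-1}(\sigma)$ by translates of $P_\sigma$ by distinct, sufficiently small multiples of its normal vector. These translates are pairwise disjoint, so we get the required graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
We follow the method of Alon and R\"odl \cite{AR}. Choose an integer $u$ with $5/(u+5)\leq\varepsilon$, and let $m=\lceil n^{5/(u+5)}\rceil$. We may assume that $n$, and hence $m$, is large. The construction of Section \ref{sec:lower} with $k=4$ gives a triangle-free graph $\Gamma$ on $m$ vertices with $\alpha(\Gamma)\leq m^{4/5}$, which is the union of $32$ intersection graphs of lines.

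Let $f_1,\dots,f_u:[n]\to V(\Gamma)$ be independent uniformly random maps. Define $G$ on $[n]$ by joining $x$ and $y$ if $f_j(x)f_j(y)\in E(\Gamma)$ for some $j$. Then $G$ is a union of $u$ triangle-free graphs, so by Ramsey's theorem it is $K_r$-free for some $r=r(u)$. By Lemma \ref{lem:blowup}, $G$ is also a union of $t=32u$ intersection graphs of parallelograms. Placing these representations in disjoint balls, we see that $G$ is an intersection graph of unions of $t$ parallelograms.

Every independent set of $G$ is contained in $\bigcap_{j=1}^u f_j^{-1}(I_j)$ for some independent sets $I_1,\dots,I_u$ of $\Gamma$. There are at most $2^{um}$ choices of $(I_1,\dots,I_u)$. For each choice, the elements of $[n]$ lie in this intersection independently, each with probability at most $m^{-u/5}$. Since $nm^{-u/5}\leq m$, Lemma \ref{lem:tail} with $K=6um$ gives maps for which $\alpha(G)<6um=O_u(n^{\varepsilon})$.
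\end{proof}

\section{Concluding remarks}

\subsection{Curves of fixed complexity}

In Theorem \ref{thm:lower}, the number of lines in a star grows as the exponent approaches $1/2$. We believe that this is unavoidable.

\begin{conjecture}
For all $r$ and $t$ there exists $c>0$ such that $f_{r,t}(n)=O(n^{1/2-c})$.
\end{conjecture}

We cannot prove this even for triangle-free intersection graphs of lines, for which the correct exponent remains unknown.

\subsection{Higher dimensions}

Theorem \ref{thm:upper} and Corollary \ref{cor:exponent} hold for curves in $\R^d$ for every fixed $d\geq 3$, with constants that also depend on $d$. Indeed, the differences between points of two disjoint curves generate a cone of dimension at most three. The kernel of a generic linear map $\R^d\to\R^3$ meets this cone only at the origin, so such a map preserves the intersection graph.

\subsection{Surfaces and large cliques}

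The proof of Theorem \ref{thm:surfaces} needs $r$ to be at least exponential in $1/\varepsilon$, while for general graphs $r=O(1/\varepsilon)$ suffices. It is possible that surfaces in $\R^3$ already attain the off-diagonal Ramsey exponents.

\begin{conjecture}
For every $r\geq 3$ and $\varepsilon>0$ there exists $t$ such that for every $n$, some $K_r$-free intersection graph of $n$ sets of complexity at most $t$ in $\R^3$ has independence number $O(n^{1/(r-1)+\varepsilon})$.
\end{conjecture}

Theorem \ref{thm:lower} proves the case $r=3$. By Theorem \ref{thm:upper}, curves do not suffice for any $r\geq 4$.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980).

\bibitem{AR} N. Alon and V. R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005).

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

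\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).

\bibitem{Bradac} D. Brada\v{c}. Off-diagonal Ramsey numbers. arXiv:2605.28793.

\bibitem{CPS} J. Cardinal, M. S. Payne, and N. Solomon. Ramsey-type theorems for lines in 3-space. arXiv:1512.03236.

\bibitem{Conlon} D. Conlon. A sequence of triangle-free pseudorandom graphs. \emph{Combin. Probab. Comput.} 26 (2017).

\bibitem{Davies} J. Davies. Box and segment intersection graphs with large girth and chromatic number. \emph{Advances in Combinatorics} (2021).

\bibitem{FP} J. Fox and J. Pach. Applications of a new separator theorem for string graphs. \emph{Combin. Probab. Comput.} 23 (2014).

\bibitem{GK} L. Guth and N. H. Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.} 181 (2015).

\bibitem{GZ} L. Guth and J. Zahl. Algebraic curves, rich points, and doubly-ruled surfaces. \emph{Amer. J. Math.} 140 (2018); arXiv:1503.02173.

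\bibitem{JT} Z. Jin and I. Tomon. Ramsey numbers of semi-algebraic and semi-linear hypergraphs. arXiv:2208.01010.

\bibitem{Kim} J. H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms} 7 (1995).

\bibitem{Lee} J. R. Lee. Separators in region intersection graphs. \emph{Proc. ITCS 2017}; arXiv:1608.01612.

\bibitem{PTT} J. Pach, G. Tardos, and G. T\'oth. Disjointness graphs of segments. arXiv:1704.01892.

\bibitem{Pawlik} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter, and B. Walczak. Triangle-free intersection graphs of line segments with large chromatic number. \emph{J. Combin. Theory Ser. B} 105 (2014).

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978).

\bibitem{ST} A. Suk and I. Tomon. Hasse diagrams with large chromatic number. \emph{Bull. Lond. Math. Soc.} 53 (2021).

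\bibitem{Tomon} I. Tomon. Coloring lines and Delaunay graphs with respect to boxes. arXiv preprint, January 2023.

\bibitem{Tomon26} I. Tomon. Geometric triangle-free graphs of large chromatic number. arXiv:2610.03517.

\end{thebibliography}

\end{document}
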